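\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Signed circuit $12$-covers of signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signed circuit $k$-cover of a signed graph is a family of signed circuits using each edge exactly $k$ times. According to a conjecture of Fan, every coverable signed graph has such a cover with $k=6$. Lu, Luo, Miao and Zhang proved this for signed $K_4$-minor-free graphs. In this paper, we remove the restriction on the underlying graph at the cost of a factor of two: every coverable signed graph has a signed circuit $12$-cover. Hence there is one value of $k$ that serves all coverable signed graphs, and the least such value is $6$ or $12$. We also prove Fan's conjecture for a class that contains all signed $K_4$-minor-free graphs and all signed subcubic graphs with no Petersen minor. As a by-product, the upper bound on the length of a shortest signed circuit cover drops from $\frac{19}{6}|E(G)|$ to $\frac{32}{13}|E(G)|$.
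\end{abstract}

\section{Introduction}

All graphs in this paper are finite, and loops and parallel edges are allowed. We use \cite{Bondy2008} for standard terminology.

A \emph{signed graph} is a graph $G$ in which each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$ and is accordingly called \emph{positive} or \emph{negative}. By a \emph{circuit} we mean a connected $2$-regular graph. It is \emph{balanced} or \emph{unbalanced} according as its number of negative edges is even or odd. A \emph{barbell} consists either of two unbalanced circuits with exactly one common vertex, or of two disjoint unbalanced circuits and a path that joins them and is otherwise disjoint from them. Balanced circuits and barbells are the \emph{signed circuits}.

A signed graph $G$ is \emph{coverable} if each of its edges lies in a signed circuit. A family of signed circuits of $G$, with repetitions allowed, is a \emph{signed circuit cover} if each edge lies in at least one member, and a \emph{signed circuit $k$-cover} if each edge lies in exactly $k$ members. The \emph{length} of a family is the sum of the numbers of edges of its members, and $SCC(G)$ denotes the least length of a signed circuit cover of $G$.

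For bridgeless graphs with no negative edges, circuit $4$-covers were constructed by Bermond, Jackson and Jaeger \cite{BJJ1983} and circuit $6$-covers by Fan \cite{Fan1992}. The existence of circuit $2$-covers was established by OpenAI in 2026 (see \cite{Oum2026}); we do not use that result. Signed graphs behave differently. Fan \cite{Fan2018} found that no $k\le 5$ works for all of them, and asked for the next value.

\begin{conjecture}[Fan \cite{Fan2018}]\label{conj}
Every coverable signed graph has a signed circuit $6$-cover.
\end{conjecture}

A \emph{bridgeless-block} of $G$ is a component of the graph obtained from $G$ by deleting all bridges. Bao, Chen and Fan \cite{BCF2021} proved Conjecture~\ref{conj} for signed eulerian graphs, and Chen and Fan \cite{CF2021} extended this to the case in which every bridgeless-block is eulerian. The starting point of the present paper is the following result.

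\begin{theorem}[Lu, Luo, Miao and Zhang \cite{LLMZ}]\label{th:K4}
Every coverable signed $K_4$-minor-free graph has a signed circuit $6$-cover.
\end{theorem}

To our knowledge, it was not known whether any fixed $k$ works for all coverable signed graphs. Our main result shows that $12$ does.

\begin{theorem}\label{th:main}
Every coverable signed graph has a signed circuit $12$-cover.
\end{theorem}

A value of $k$ that works for all coverable signed graphs must be divisible by $6$ (compare \cite{Fan2018,LLMZ}). To see this, join two vertices by two parallel edges and put a negative loop at each vertex. If the $2$-circuit is balanced, there are three signed circuits, and a $k$-cover uses each of them $k/2$ times. If it is unbalanced, there are four signed circuits, and a $k$-cover uses each of them $k/3$ times. So Theorem~\ref{th:main} leaves only $6$ and $12$ as candidates for the least such $k$.

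We do not decide between these two values, and Conjecture~\ref{conj} remains open. We do obtain the value $6$ for the following extension of the class in Theorem~\ref{th:K4}.

\begin{theorem}\label{th:six}
Let $G$ be a coverable signed graph. Suppose that each bridgeless-block $B$ of $G$ satisfies one of the following.
\begin{itemize}
\item[\rm (1)] $B$ has no $K_4$-minor.
\item[\rm (2)] $B$ has no Petersen minor, and every vertex of $B$ has degree at most $3$ in $G$.
\end{itemize}
Then $G$ has a signed circuit $6$-cover. In particular, Conjecture~\ref{conj} holds for signed planar subcubic graphs.
\end{theorem}

The new part of Theorem~\ref{th:six} is (2). Blocks of type (1) are handled by Theorem~\ref{th:K4}.

The proof of Theorem~\ref{th:main} also gives short covers. M\'a\v{c}ajov\'a, Raspaud, Rollov\'a and \v{S}koviera \cite{MRRS2016} showed that $SCC(G)\le 11|E(G)|$ for coverable $G$. The coefficient was lowered to $\frac{14}{3}$ in \cite{CLLZ2019}, to $\frac{25}{6}$ in \cite{CF2018}, to $\frac{11}{3}$ in \cite{KLMR2019}, and to $\frac{19}{6}$ by Wu and Ye \cite{WY2020}.

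\begin{corollary}\label{cor:scc}
If $G$ is a coverable signed graph, then $SCC(G)\le \frac{32}{13}|E(G)|$.
\end{corollary}

The number $12$ arises as $3\cdot 2\cdot 2$. First, the edges of $G$ are covered exactly three times by subgraphs with nowhere-zero $\Z_3$-flows. This step is modeled on Fan's proof for ordinary graphs \cite{Fan1992} and rests on a theorem of DeVos et al.\ \cite{DLLLZZ2021}. Second, each of these subgraphs is covered exactly twice by generalized barbells. Third, each generalized barbell has a signed circuit $2$-cover, as shown by Cheng, Lu, Luo and Zhang \cite{CLLZ2019}. The second step (Theorem~\ref{th:three}) is the main new ingredient. It is proved by minimizing a sum of squares over triples of integer flows.

Section~\ref{sec:pre} fixes notation and states the results that we quote. Section~\ref{sec:gb} treats flows and covers of generalized barbells. Theorem~\ref{th:main} and Corollary~\ref{cor:scc} are proved in Section~\ref{sec:main}, and Theorem~\ref{th:six} in Section~\ref{sec:six}.

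\section{Preliminaries}\label{sec:pre}

Let $G$ be a signed graph. We often identify a subgraph with its edge set, and we write $E_N(S)$ for the set of negative edges of a subgraph $S$. A \emph{tadpole} at $x$ consists of an unbalanced circuit and a path, possibly trivial, from $x$ to the circuit that meets the circuit only in its last vertex. To \emph{cut} a bridge is to delete it and add a negative loop at each of its ends.

A \emph{packing} is a family of pairwise edge-disjoint signed circuits. A signed circuit $2$-cover is \emph{layered} if it is the union of three packings, some of which may be empty.

Each edge consists of two half-edges, and $e_h$ denotes the edge containing the half-edge $h$. Fix an \emph{orientation} $\tau$, which gives each half-edge a value in $\{1,-1\}$ so that $\tau(h)\tau(h')=-\sigma(e)$ for the two half-edges $h,h'$ of each edge $e$. For an abelian group $A$ and $f:E(G)\to A$, put
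\[
\partial f(v)=\sum_{h\text{ at }v}\tau(h)f(e_h).
\]
We call $f$ an \emph{$A$-flow} if $\partial f=0$, and an \emph{integer flow} if moreover $A=\Z$. Its \emph{support} $\supp(f)$ is the set of edges on which it is nonzero, and $f$ is \emph{nowhere-zero} if $\supp(f)=E(G)$. Since a positive edge has opposite values of $\tau$ on its half-edges and a negative edge has equal values,
\begin{equation}\label{eq:sum}
\sum_{v\in V(G)}\partial f(v)=\sum_{e\in E_N(G)}\pm 2f(e).
\end{equation}

\emph{Switching} at $v$ negates $\tau$ on all half-edges at $v$, and hence changes the signs of the non-loop edges at $v$. It preserves flows and signed circuits. The edges of any given forest can be made positive by switching.

A signed graph is coverable if and only if it has a nowhere-zero integer flow \cite{Bouchet1983}. So Theorem~1.3 of \cite{DLLLZZ2021} can be stated as follows.

\begin{theorem}[DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ2021}]\label{th:DeVos}
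Every coverable signed graph $G$ has a $\Z_2$-flow $\alpha$ and a $\Z_3$-flow $\varphi$ such that $\supp(\alpha)\cup\supp(\varphi)=E(G)$ and $\supp(\alpha)$ contains an even number of negative edges.
\end{theorem}

The next theorem is used only for Theorem~\ref{th:six}. It was reduced to two special cases by Robertson, Seymour and Thomas \cite{RST1997,RST2019}. These cases were settled by Edwards, Sanders, Seymour and Thomas \cite{ESST2016} and in a recent preprint of Inoue et al.\ \cite{IKMMMS2026}. For planar graphs it is equivalent to the Four Color Theorem.

\begin{theorem}\label{th:Tutte}
Every bridgeless cubic graph with no Petersen minor is $3$-edge-colorable.
\end{theorem}

We also need a standard lifting fact. A stronger form appears in \cite{DLLLZZ2021}.

\begin{lemma}\label{le:lift}
If a signed graph $G$ has a nowhere-zero $\Z_3$-flow, then it has an integer flow with no value divisible by $3$.
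\end{lemma}

\begin{proof}
We may assume that $G$ is connected and has a spanning tree $T$ of positive edges. Choose $g:E(G)\to\{1,-1\}$ congruent modulo $3$ to the given flow. Then $\partial g=3b$ for some $b:V(G)\to\Z$. By (\ref{eq:sum}), $\sum_v b(v)$ is even, and it is $0$ if $G$ has no negative edge. Hence there is $g_1:E(G)\to\Z$, supported on at most one negative edge, with $\sum_v\partial g_1(v)=\sum_v b(v)$. As $b-\partial g_1$ sums to zero, it equals $\partial g_2$ for some integer function $g_2$ supported on $T$. Then $g-3(g_1+g_2)$ is the required flow.
\end{proof}

\section{Flows and covers of generalized barbells}\label{sec:gb}

We begin with a gluing operation that is also used in \cite{CLLZ2019,LLMZ}.

\begin{lemma}\label{le:glue}
For $i=1,2$, let $x_i$ be a vertex of a signed graph $H_i$, and let $H_i^+$ be $H_i$ with a new negative loop at $x_i$. Let $H$ be obtained from the disjoint union of $H_1$ and $H_2$ either by identifying $x_1$ with $x_2$ or by adding an edge $x_1x_2$ of either sign. If $H_1^+$ and $H_2^+$ both have signed circuit $k$-covers, then so does $H$. The same holds for layered signed circuit $2$-covers.
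\end{lemma}

\begin{proof}
Each of the $k$ members of the cover of $H_i^+$ that contain the new loop consists of that loop and a tadpole at $x_i$ in $H_i$. Match the $k$ tadpoles in $H_1$ with the $k$ tadpoles in $H_2$. Each matched pair, together with the edge $x_1x_2$ if it was added, is a barbell of $H$. These barbells and the remaining members of the two covers form a signed circuit $k$-cover of $H$.

For layered $2$-covers, number the packings so that each new loop lies in the first two packings of its cover. Then match tadpoles from packings with the same number.
\end{proof}

\begin{definition}\label{def:pair}
Let $Z$ and $J$ be disjoint edge sets of a signed graph $G$.
\begin{itemize}
\item[\rm (1)] $(Z,J)$ is a \emph{parity pair} if every vertex has even degree in $Z$ and, for each component $X$ of the spanning subgraph $(V(G),Z)$, the number of half-edges of $J$ at vertices of $X$ has the same parity as $|E_N(X)|$.
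\item[\rm (2)] A parity pair $(Z,J)$ is \emph{acyclic} if $J$ contains no circuit of the contracted graph $G/Z$. Here loops count as circuits, and signs are ignored.
\item[\rm (3)] A \emph{generalized barbell} is a subgraph with edge set $Z\cup J$, where $(Z,J)$ is an acyclic parity pair.
\end{itemize}
\end{definition}

This is the notion of generalized barbell introduced in \cite{CLLZ2019}. It may be disconnected or empty.

Let $(Z,J)$ be an acyclic parity pair. Every edge of $J$ is a bridge of $Z\cup J$. If we cut such an edge and put the two new loops into $Z$, we again get an acyclic parity pair, and $|J|$ decreases. When $J=\emptyset$, each component of $Z$ is eulerian and has an even number of negative edges. Both lemmas below use this reduction.

Part (3) of the first lemma is known; see \cite{XZ2005} for $J=\emptyset$, and \cite{CLLZ2018}.

\begin{lemma}\label{le:pairs}
Let $G$ be a signed graph.
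\begin{itemize}
\item[\rm (1)] If $f$ is an integer flow, $Z=\{e: f(e)\text{ is odd}\}$ and $J=\{e: f(e)\equiv 2 \pmod 4\}$, then $(Z,J)$ is a parity pair.
\item[\rm (2)] If $(Z,J)$ is a parity pair, then $(Z,J')$ is an acyclic parity pair for some $J'\subseteq J$.
\item[\rm (3)] If $(Z,J)$ is an acyclic parity pair, then $G$ has an integer flow $g$ with $|g|=1$ on $Z$, $|g|=2$ on $J$, and $g=0$ elsewhere.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Reducing $\partial f=0$ modulo $2$ shows that all degrees in $Z$ are even. Let $X$ be a component of $(V(G),Z)$, and consider $\sum_{v\in V(X)}\partial f(v)=0$ modulo $4$. A positive edge of $X$ contributes $0$, and a negative edge of $X$ contributes $2$. A half-edge of $J$ at a vertex of $X$ contributes $2$. Every other half-edge at a vertex of $X$ contributes $0$. This gives the required parity.

\medskip\noindent
(2) Deleting from $J$ the edges of a circuit of $G/Z$ removes $0$ or $2$ half-edges at each component of $(V(G),Z)$, so it leaves a parity pair. Repeat this as long as possible.

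\medskip\noindent
(3) We may assume that $E(G)=Z\cup J$, and we use induction on $|J|$. If $J=\emptyset$, follow an Euler tour of each component, and choose the values $\pm1$ one after another so that the two half-edges used at each passage through a vertex cancel. The last passage cancels as well, because the tour has an even number of negative edges.

Otherwise, cut an edge $uv\in J$ and take the flow given by induction. The new loops contribute $\pm2$ at $u$ and at $v$. The vertices $u$ and $v$ now lie in different components. After negating the flow on one of these if necessary, we can reproduce both contributions by deleting the loops and giving $uv$ a value $\pm2$.
\end{proof}

The next lemma is due to Cheng, Lu, Luo and Zhang \cite{CLLZ2019}, except for the word ``layered'', which is needed only for Corollary~\ref{cor:scc}. We follow their argument and keep track of the packings.

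\begin{lemma}\label{le:gb}
Every generalized barbell has a layered signed circuit $2$-cover.
\end{lemma}

\begin{proof}
By cutting the edges of $J$ and applying Lemma~\ref{le:glue}, it suffices to treat a connected eulerian signed graph $H$ with $|E_N(H)|$ even. Let $H$ be a counterexample with $|E(H)|$ minimum. Call a trail \emph{even} or \emph{odd} according to its number of negative edges. By minimality, $E(H)$ cannot be partitioned into two nonempty even closed trails.

Let $W$ be an Euler tour of $H$. If $W$ passes through a vertex at least three times, then it splits there into three closed trails. One of them is even, and the other two together form an even closed trail, a contradiction. So every vertex has degree $2$ or $4$.

Let $x$ have degree $4$. Then $W$ splits at $x$ into two closed trails $W_1$ and $W_2$, both odd. Suppose that they share a vertex $y\ne x$. Then $W$ splits into four trails between $x$ and $y$, an even number of which are odd. These can be paired into two even closed trails, a contradiction. So $W_1$ and $W_2$ share only $x$. If both have at least two edges, then adding a negative loop at $x$ to either of them gives a smaller eulerian signed graph with an even number of negative edges. Minimality and Lemma~\ref{le:glue} then give a layered $2$-cover of $H$, a contradiction. Hence there is a negative loop at $x$.

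It follows that $H$ consists of a circuit $C$ and further negative loops at $d\ge0$ distinct vertices of $C$, where $C$ is balanced exactly when $d$ is even. If $d\le1$, then $H$ is a signed circuit, and we take it twice.

If $d\ge2$, the vertices with loops divide $C$ into $d$ paths. Color these paths with $1,2,3$ so that consecutive paths have different colors, and give each loop the color missing at its vertex. Consider the edges not colored $i$. If some path has color $i$, they form disjoint barbells. If no path has color $i$, then $d$ is even and they form the balanced circuit $C$. Thus the three colors give a layered $2$-cover of $H$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{Signed graphs with a nowhere-zero $\Z_3$-flow}

An ordinary graph with a nowhere-zero $3$-flow has three flows with values in $\{0,\pm1\}$ whose sum is zero and whose supports cover each edge twice. Equivalently, it has a flow whose values are cube roots of unity, up to sign (see \cite{Thomassen2014,Zhang1997}). This fails for signed graphs: the all-negative Petersen graph has a nowhere-zero $\Z_3$-flow but is not $3$-edge-colorable. We show that it is enough to allow the values $\pm2$ on bridges of the supports.

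\begin{theorem}\label{th:three}
Let $H$ be a signed graph with a nowhere-zero $\Z_3$-flow. Then $H$ contains three generalized barbells such that every edge of $H$ lies in exactly two of them. Consequently, $H$ has a signed circuit $4$-cover.
\end{theorem}

\begin{proof}
If $a,b,c$ are integers with $a+b+c=0$, then
\begin{equation}\label{eq:cong}
a-b\equiv b-c\equiv c-a \pmod 3
\end{equation}
and
\begin{equation}\label{eq:sq}
a^2+b^2+c^2=\tfrac32a^2+\tfrac12(b-c)^2.
\end{equation}

Call a triple $(f_1,f_2,f_3)$ of integer flows of $H$ \emph{admissible} if $f_1+f_2+f_3=0$ and $f_2(e)\not\equiv f_3(e)\pmod 3$ for every edge $e$. By (\ref{eq:cong}), the three values on each edge are then pairwise incongruent modulo $3$. So admissibility does not depend on the order of the three flows. If $f$ is the flow from Lemma~\ref{le:lift}, then $(0,f,-f)$ is admissible.

Choose an admissible triple that minimizes the nonnegative integer
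\[
\Phi(f_1,f_2,f_3)=\sum_{e\in E(H)}\bigl(f_1(e)^2+f_2(e)^2+f_3(e)^2\bigr).
\]

\begin{claim}\label{cl:support}
For each $i\in\{1,2,3\}$, the support of $f_i$ is a generalized barbell, and $|f_i(e)|\le2$ for every edge $e$.
\end{claim}

By symmetry, take $i=1$. Let $(Z,J)$ be the parity pair obtained from $f_1$ by Lemma~\ref{le:pairs}(1). By Lemma~\ref{le:pairs}(2) and (3), there are an acyclic parity pair $(Z,J')$ with $J'\subseteq J$ and an integer flow $g$ with $|g|=1$ on $Z$, $|g|=2$ on $J'$, and $g=0$ elsewhere. The flow $f_1$ is odd exactly on $Z$, and $|f_1|\ge2$ on $J'$. Hence
\begin{equation}\label{eq:dom}
g(e)\equiv f_1(e)\pmod 2\quad\text{and}\quad |g(e)|\le|f_1(e)|\qquad\text{for every }e\in E(H).
\end{equation}
In particular, $p=\frac12(g-f_1)$ is an integer flow. Consider the triple
\[
(g,\ f_2-p,\ f_3-p).
\]
Its sum is $g-2p+f_2+f_3=0$, and the difference of its last two members is still $f_2-f_3$. So it is admissible. By (\ref{eq:sq}) and the choice of $(f_1,f_2,f_3)$,
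\[
0\le \Phi(g,f_2-p,f_3-p)-\Phi(f_1,f_2,f_3)=\tfrac32\sum_{e\in E(H)}\bigl(g(e)^2-f_1(e)^2\bigr).
\]
By (\ref{eq:dom}), no term of the last sum is positive. Thus $|f_1|=|g|$ on every edge, and $\supp(f_1)=Z\cup J'$. This proves the claim.

\begin{claim}\label{cl:twice}
For every edge $e$, exactly one of $f_1(e),f_2(e),f_3(e)$ is zero.
\end{claim}

The three values are distinct, so at most one is zero. If none is zero, then two of them have the same sign. Being distinct, these two have a sum of absolute value at least $3$. Then the third value has absolute value at least $3$, contrary to Claim~\ref{cl:support}. This proves the claim.

\medskip
By the two claims, the supports of $f_1,f_2,f_3$ are the required generalized barbells. Their signed circuit $2$-covers from Lemma~\ref{le:gb} together form a signed circuit $4$-cover of $H$.
\end{proof}

\subsection{The final step}

\begin{lemma}\label{le:four}
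Every coverable signed graph $G$ has subgraphs $K,H_0,H_1,H_2$, each with a nowhere-zero $\Z_3$-flow, such that $K$ is a generalized barbell and every edge of $G$ lies in exactly three of the four subgraphs.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Take $\alpha$ and $\varphi$ as in Theorem~\ref{th:DeVos}, and let $Z=\supp(\alpha)$. All degrees in $Z$ are even. Since $|E_N(Z)|$ is even, the components $X$ of $(V(G),Z)$ with $|E_N(X)|$ odd can be arranged in pairs. Join each pair by a path in $G/Z$, and let $J$ be the symmetric difference of the edge sets of these paths. Then $(Z,J)$ is a parity pair.

By Lemma~\ref{le:pairs}(2) and (3), there is a generalized barbell $K\supseteq Z$ that is the support of an integer flow with values in $\{0,\pm1,\pm2\}$. Reducing this flow modulo $3$ gives a $\Z_3$-flow $\psi$ with support $K$. Put
\[
H_j=\supp(\varphi+j\psi)\qquad (j\in\Z_3).
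\]
If $e\in K$, then $\psi(e)\ne0$, so $e$ lies in exactly two of $H_0,H_1,H_2$. If $e\notin K$, then $\psi(e)=0$ and $\varphi(e)\ne0$, so $e$ lies in all three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:three}, each of the four subgraphs in Lemma~\ref{le:four} has a signed circuit $4$-cover. Together these covers use every edge of $G$ exactly $3\cdot4=12$ times.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scc}]
Any two packings of a layered $2$-cover form a cover. So by Lemma~\ref{le:gb}, a generalized barbell with $n$ edges has a signed circuit cover of length at most $\frac43n$.

If $H$ has a nowhere-zero $\Z_3$-flow, then the two smallest generalized barbells in Theorem~\ref{th:three} cover $H$ and have at most $\frac43|E(H)|$ edges in total. Hence $SCC(H)\le\frac{16}{9}|E(H)|$.

Now take $K,H_0,H_1,H_2$ as in Lemma~\ref{le:four}, and let $m=|E(G)|$ and $t=|E(K)|$. Any two of these subgraphs cover $G$, and $\sum_j|E(H_j)|=3m-t$. Using $K$ with the smallest $H_j$, or using the two smallest $H_j$, we obtain
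\[
SCC(G)\le \tfrac43t+\tfrac{16}{9}\bigl(m-\tfrac t3\bigr)=\tfrac{16}{9}m+\tfrac{20}{27}t
\quad\text{and}\quad
SCC(G)\le \tfrac{32}{9}m-\tfrac{32}{27}t.
\]
Adding $\frac{8}{13}$ of the first inequality to $\frac{5}{13}$ of the second gives $SCC(G)\le\frac{32}{13}m$.
\end{proof}

\section{Proof of Theorem~\ref{th:six}}\label{sec:six}

Call a graph \emph{thin} if every vertex is incident with at most three edges, where a loop counts as one edge. Thinness is preserved by taking subgraphs and by cutting bridges. For thin graphs with no Petersen minor, an exchange of colors along paths improves the $4$-cover in Theorem~\ref{th:three} to a $2$-cover.

\begin{lemma}\label{le:thin}
Let $H$ be a thin signed graph with no Petersen minor. If $H$ has a nowhere-zero $\Z_3$-flow $\varphi$, then $H$ has a signed circuit $2$-cover.
\end{lemma}

\begin{proof}
A positive loop can be covered twice by itself and deleted, so assume that all loops are negative. When a bridge is cut, each new loop can be given a nonzero value in $\Z_3$ that reproduces the contribution of the bridge at its vertex. By Lemma~\ref{le:glue}, we may therefore assume that $H$ is connected, bridgeless and has at least one edge.

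If $H$ has one vertex, then it has two or three loops by (\ref{eq:sum}). In the first case take $H$ twice, and in the second take each pair of loops once.

So assume that $|V(H)|\ge2$, and let $H^\circ$ be $H$ without its loops. Every vertex has degree $2$ or $3$ in $H^\circ$. A vertex with a loop will be called \emph{marked}. It has exactly one loop, and it has degree $2$ in $H^\circ$.

Given a coloring $c:E(H)\to\Z_3$, call a vertex \emph{plain} if all its incident edges have the same color, and \emph{rainbow} if its incident edges have three different colors. Call $c$ \emph{good} if every vertex is plain or rainbow and every vertex of degree $3$ in $H^\circ$ is rainbow.

A good coloring exists. If $H^\circ$ is a circuit, use a single color. Otherwise $H^\circ$ is a subdivision of a bridgeless cubic graph with no Petersen minor. Take a $3$-edge-coloring of that graph by Theorem~\ref{th:Tutte}, transfer it to $H^\circ$, and color the loops so that all marked vertices are plain.

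Choose a good coloring $c$ with as few plain marked vertices as possible. For $i\in\Z_3$, let $K_i$ be the subgraph formed by the edges not colored $i$. Every edge lies in exactly two of $K_0,K_1,K_2$. It therefore suffices to show that every component of $K_i$ is a signed circuit.

\begin{claim}\label{cl:flow}
$K_i$ has a nowhere-zero $\Z_3$-flow.
\end{claim}

We check that the product $c\varphi$ is a flow. This is clear at a plain vertex. At a rainbow vertex $v$, the contributions of the three edges to $\partial\varphi(v)$ are nonzero and sum to zero in $\Z_3$, so they are equal. As $0+1+2=0$ in $\Z_3$, we get $\partial(c\varphi)(v)=0$. Thus $(c-i)\varphi$ is a flow, and its support is $K_i$.

\begin{claim}\label{cl:Kempe}
If a component of $K_i$ contains a plain marked vertex $v$, then the loop at $v$ is its only loop.
\end{claim}

Suppose not. Let $P$ be a shortest path in $K_i$ from $v$ to another vertex $w$ whose loop lies in $K_i$. Interchange the two colors other than $i$ on $P$.

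Each internal vertex of $P$ is either an unmarked vertex of degree $2$, or a rainbow vertex whose edge off $P$ has color $i$. So it remains plain or rainbow, respectively. At each of $v$ and $w$, the two non-loop edges now have different colors. Indeed, if the vertex was plain, exactly one of these edges has changed color. If it was rainbow, the non-loop edge off $P$ has color $i$. Recolor the loops at $v$ and $w$ so that both vertices are rainbow. The result is a good coloring with fewer plain marked vertices, a contradiction. This proves the claim.

\medskip
Every vertex of $K_i$ is incident with exactly two non-loop edges of $K_i$, except for the rainbow marked vertices whose loops lie in $K_i$, which are incident with exactly one. By Claim~\ref{cl:Kempe}, a component of $K_i$ is therefore either a path with a loop at each end, or a circuit $C$ of $H^\circ$ with at most one loop attached.

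In the first case it is a barbell. In the second case, switch so that $C$ has at most one negative edge. By Claim~\ref{cl:flow} and (\ref{eq:sum}), the component cannot have exactly one negative edge. Hence $C$ is balanced if no loop is attached, and unbalanced if a loop is attached. So the component is a signed circuit in every case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:six}]
Cut all bridges of $G$. A signed circuit through a bridge is a barbell whose path contains that bridge, and cutting the bridge turns it into two barbells. So every component of the resulting signed graph is coverable. Such a component $B^+$ consists of a bridgeless-block $B$ and some new negative loops. By Lemma~\ref{le:glue}, it suffices to find a signed circuit $6$-cover of each $B^+$.

If $B$ satisfies (1), apply Theorem~\ref{th:K4} to $B^+$. If $B$ satisfies (2), then $B^+$ is thin and has no Petersen minor. By Lemma~\ref{le:thin}, each of the four subgraphs of $B^+$ given by Lemma~\ref{le:four} has a signed circuit $2$-cover. Together these covers form a signed circuit $6$-cover of $B^+$.
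\end{proof}

In the proof of Theorem~\ref{th:main}, the factor of two over Conjecture~\ref{conj} is lost because a generalized barbell need not split into signed circuits. The first example in the introduction shows this. By Lemma~\ref{le:four}, a positive answer to the following question would prove the conjecture in full.

\begin{problem}
Does every signed graph with a nowhere-zero $\Z_3$-flow have a signed circuit $2$-cover?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BCF2021} B. Bao, R. Chen and G. Fan, Circuit covers of signed Eulerian graphs, \emph{Electron. J. Combin.} 28(1) (2021), P1.14.

\bibitem{BJJ1983} J.C. Bermond, B. Jackson and F. Jaeger, Shortest coverings of graphs with cycles, \emph{J. Combin. Theory Ser. B} 35 (1983), 297--308.

\bibitem{Bondy2008} J.A. Bondy and U.S.R. Murty, \emph{Graph Theory}, Springer, 2008.

\bibitem{Bouchet1983} A. Bouchet, Nowhere-zero integral flows on a bidirected graph, \emph{J. Combin. Theory Ser. B} 34 (1983), 279--292.

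\bibitem{CF2018} J. Chen and G. Fan, Short signed circuit covers of signed graphs, \emph{Discrete Appl. Math.} 235 (2018), 51--58.

\bibitem{CF2021} J. Chen and G. Fan, Circuit $k$-covers of signed graphs, \emph{Discrete Appl. Math.} 294 (2021), 41--54.

\bibitem{CLLZ2018} J. Cheng, Y. Lu, R. Luo and C.-Q. Zhang, Signed graphs: from modulo flows to integer-valued flows, \emph{SIAM J. Discrete Math.} 32 (2018), 956--965.

\bibitem{CLLZ2019} J. Cheng, Y. Lu, R. Luo and C.-Q. Zhang, Shortest circuit covers of signed graphs, \emph{J. Combin. Theory Ser. B} 134 (2019), 164--178; arXiv:1510.05717.

\bibitem{DLLLZZ2021} M. DeVos, J. Li, Y. Lu, R. Luo, C.-Q. Zhang and Z. Zhang, Flows on flow-admissible signed graphs, \emph{J. Combin. Theory Ser. B} 149 (2021), 198--221; arXiv:1908.10853.

\bibitem{ESST2016} K. Edwards, D.P. Sanders, P. Seymour and R. Thomas, Three-edge-colouring doublecross cubic graphs, \emph{J. Combin. Theory Ser. B} 119 (2016), 66--95.

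\bibitem{Fan1992} G. Fan, Integer flows and cycle covers, \emph{J. Combin. Theory Ser. B} 54 (1992), 113--122.

\bibitem{Fan2018} G. Fan, Flows and circuit covers in signed graphs, lectures, 2018; as cited in \cite{LLMZ}.

\bibitem{IKMMMS2026} Y. Inoue, K. Kawarabayashi, R. Matsuo, A. Miyashita, B. Mohar and T. Sonobe, Three-edge-coloring apex cubic graphs, arXiv:2608.22870 (2026).

\bibitem{KLMR2019} T. Kaiser, R. Lukot'ka, E. M\'a\v{c}ajov\'a and E. Rollov\'a, Shorter signed circuit covers of graphs, \emph{J. Graph Theory} 92 (2019), 39--56.

\bibitem{LLMZ} Y. Lu, R. Luo, Z. Miao and C.-Q. Zhang, Signed circuit $6$-covers of signed $K_4$-minor-free graphs, arXiv:2310.17098 (2023).

\bibitem{MRRS2016} E. M\'a\v{c}ajov\'a, A. Raspaud, E. Rollov\'a and M. \v{S}koviera, Circuit covers of signed graphs, \emph{J. Graph Theory} 81 (2016), 120--133.

\bibitem{Oum2026} S. Oum, A proof of the cycle double cover conjecture by OpenAI: An exposition, arXiv:2607.16356 (2026).

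\bibitem{RST1997} N. Robertson, P. Seymour and R. Thomas, Tutte's edge-colouring conjecture, \emph{J. Combin. Theory Ser. B} 70 (1997), 166--183.

\bibitem{RST2019} N. Robertson, P. Seymour and R. Thomas, Excluded minors in cubic graphs, \emph{J. Combin. Theory Ser. B} 138 (2019), 219--285.

\bibitem{Thomassen2014} C. Thomassen, Group flow, complex flow, unit vector flow, and the $(2+\epsilon)$-flow conjecture, \emph{J. Combin. Theory Ser. B} 108 (2014), 81--91.

\bibitem{WY2020} Y. Wu and D. Ye, Minimum $T$-joins and signed-circuit covering, \emph{SIAM J. Discrete Math.} 34 (2020); arXiv:1803.03696.

\bibitem{XZ2005} R. Xu and C.-Q. Zhang, On flows in bidirected graphs, \emph{Discrete Math.} 299 (2005), 335--343.

\bibitem{Zhang1997} C.-Q. Zhang, \emph{Integer Flows and Cycle Covers of Graphs}, Marcel Dekker, 1997.

\end{thebibliography}

\end{document}
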